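\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\arabic*),itemsep=2pt,topsep=3pt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{assn}[thm]{Assumption}

\newcommand{\Str}{\mathbf{Str}}
\newcommand{\Met}{\mathbf{Met}}
\newcommand{\BC}{\mathbf{C}}
\newcommand{\Horn}{\mathscr{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Edge}{\mathsf{E}}
\newcommand{\ari}{\mathsf{ar}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Arch}{\mathsf{Arch}}
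\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Fl}{\mathsf{Fl}}
\DeclareMathOperator{\dom}{dom}

\title{Accessible Monads of Every Rank\\ on Categories of Relational Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ford, Milius and Schr\"oder showed that $\lambda$-accessible enriched monads on the models of a $\lambda$-ary Horn theory correspond to $\lambda$-ary relational algebraic theories. They left open how to present $\kappa$-accessible monads for $\kappa<\lambda$. We solve this problem for every Horn theory and every regular cardinal~$\kappa$. The $\kappa$-accessible enriched monads are exactly the free-algebra monads of \emph{stable} theories: theories with arities and contexts of size less than~$\kappa$ in which every overlap with a rule of the base theory can be resolved. In a stable theory, all inferences with $\kappa$ or more premisses can be postponed to a final, purely relational phase. We also show that a condition linking different operations is unavoidable. For every~$\kappa$ there is a $\kappa^+$-ary Horn theory over which no class of independently usable arities captures the $\kappa$-accessible enriched monads, even if an arity may be an arbitrary functor of tuples.
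\end{abstract}

\section{Introduction}

A presentation of a monad by operations and axioms provides a syntax for the computational effect that the monad describes. On sets, presentations with finitely many arguments per operation yield exactly the finitary monads. Order-theoretic and quantitative semantics call for analogous results over partial orders, metric spaces, and combinations of these. Ford, Milius and Schr\"oder~\cite{FMS21} treat such base categories uniformly, as categories $\Str(\Horn)$ of models of a relational Horn theory~$\Horn$. Their main theorem says that if the axioms of~$\Horn$ have fewer than~$\lambda$ premisses, then $\lambda$-accessible enriched monads on $\Str(\Horn)$ correspond to $\lambda$-ary relational algebraic theories.

This ties the rank of the monad to the rank of the base. Metric spaces, for instance, need $\lambda=\omega_1$, so the theorem does not characterize finitary monads on them. For $\kappa<\lambda$, the $\kappa$-ary theories of~\cite{FMS21} miss some $\kappa$-accessible monads, while admitting all arities and contexts of size less than~$\kappa$ produces monads that are not $\kappa$-accessible~\cite[Remarks~4.20 and~5.7]{FMS21}. The conclusions of that paper ask for a treatment of this case, and predict that both arities and axioms will have to be reorganized.

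We settle the problem without any hypothesis on~$\Horn$ or on the regular cardinal~$\kappa$. We allow all arities and contexts of size less than~$\kappa$, and examine what happens when an edge in one of them is replaced with the premisses of a Horn rule that derives it. A theory is \emph{stable} if after such a replacement each operation can still be expressed and each axiom can still be derived, in a restricted way. For $\kappa=\omega$ this amounts to finitely many entailments for each pair consisting of a Horn axiom and an item of the theory. Our results are as follows.
\begin{enumerate}
\item The $\kappa$-accessible enriched monads on $\Str(\Horn)$ are exactly the free-algebra monads of stable $\kappa$-small theories (Theorem~\ref{T:main}). For $\kappa\ge\lambda$ the stability condition can be taken to be empty, which gives back the theorem of~\cite{FMS21}.
\item The free algebras of a stable theory are obtained from a calculus whose rules have fewer than~$\kappa$ premisses, followed by a single reflection into $\Str(\Horn)$ (Theorem~\ref{T:free}).
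\item One would prefer a generalized notion of arity that needs no condition linking different operations. This is impossible for every~$\kappa$, already for $\lambda=\kappa^+$ (Corollary~\ref{C:nogo}). Over countable Horn theories, finitary enriched monads can be assembled from countably presented ones (Corollary~\ref{C:countable}), but in general not from ones whose operations have a bounded number of arguments (Theorem~\ref{T:nogo}).
\end{enumerate}

\paragraph*{Related Work}
Presentations with presentable objects as arities go back to Kelly and Power~\cite{KP93}. Lucyshyn-Wright and Parker~\cite{LWP22} work relative to a subcategory of arities, and Kawase~\cite{Kawase24} describes $\lambda$-accessible monads on models of $\lambda$-ary partial Horn theories. Over metric spaces, Rosick\'y~\cite{Rosicky21}, Ad\'amek, Dost\'al and Velebil~\cite{ADV22}, and Mardare, Ghani and Rischel~\cite{MGR25} obtain correspondences for uncountable ranks; it is pointed out in~\cite{ADV22} that the one given there fails at~$\omega$. Ad\'amek~\cite{Adamek26} identifies the monads of varieties of quantitative algebras, which form a proper subclass of the finitary ones. The lifted signatures used by Jurka, Milius and Urbat~\cite{JMU24} are special cases of the arity functors in Section~\ref{S:nogo}. Mio and Riba~\cite{MR26} characterize the theories in which infinitary rules can be omitted altogether, whereas we postpone these rules.

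The idea closest to our stability condition, and its name, come from the work of Jung, Moshier and Vickers~\cite{JMV08} on dcpo presentations. There, operations on generators extend to the presented dcpo if the covers are stable for them. Our overlaps are also analogous to critical pairs~\cite{KB70}. The theory induced by a monad in Section~\ref{S:monads} adapts the one in~\cite[Definition~5.4]{FMS21}, and the chains used in Section~\ref{S:nogo} elaborate on the chain in~\cite[Remark~3.20]{FMS21}.

\section{Preliminaries}

We recall the setting of~\cite[Section~3]{FMS21}; for locally presentable categories see~\cite{AR94}. Throughout, $\kappa$ and~$\lambda$ are infinite regular cardinals, with no relation assumed between them. A functor is \emph{$\kappa$-accessible} if it preserves $\kappa$-directed colimits, and \emph{finitary} if this holds for $\kappa=\omega$.

\paragraph*{Relational Structures}
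Let $\Pi$ be a set of relation symbols of finite positive arity. An \emph{edge} in a set is an expression $e=\alpha(x_1,\dots,x_n)$ with $\alpha\in\Pi$, and $f\cdot e$ denotes its image under a map~$f$. A \emph{structure}~$X$ has a set~$|X|$ of points and a set $\Edge(X)$ of edges. Structures and edge-preserving maps form the category $\Str(\Pi)$. We write $X\subseteq Y$ if all points and edges of~$X$ belong to~$Y$. A colimit in $\Str(\Pi)$ is the colimit of the underlying sets, equipped with the images of all edges. The structure $[X,Y]$ consists of the morphisms $X\to Y$, with edges defined pointwise.

A \emph{context} is a structure with fewer than~$\kappa$ points and fewer than~$\kappa$ edges. We take contexts up to renaming of points, so they form a set. Contexts are $\kappa$-presentable in $\Str(\Pi)$, and every structure is the $\kappa$-directed union of the contexts that it contains.

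\paragraph*{Horn Theories}
We fix a \emph{$\lambda$-ary Horn theory}~$\Horn$, that is, a set of implications, each having fewer than~$\lambda$ edges as premisses and an edge or an equation as conclusion. Its models form the full subcategory $\BC=\Str(\Horn)$ of $\Str(\Pi)$.

\begin{assn}\label{A:eq}
There is a binary symbol ${\approx}\in\Pi$, and $\Horn$ consists of the axiom $x\approx y\Longrightarrow x=y$ and a set~$\cA$ of axioms not mentioning~$=$. The set $\cA$ includes axioms making $\approx$ an equivalence under which all relations are invariant.
\end{assn}

This can always be arranged by adding a fresh symbol~$\approx$ and using it in place of~$=$ in conclusions. Doing so changes neither the category of models nor its internal homs.

A \emph{premodel} is a structure satisfying~$\cA$. Each structure~$X$ is contained in a least premodel~$\overline X$ with the same points, and we say that $X$ \emph{entails} the edges of~$\overline X$. Morphisms preserve entailment. The quotient $RX=\overline X/{\approx}$ is the reflection of~$X$ into~$\BC$. The reflection map $r_X\colon X\to RX$ is surjective, and $r_X\cdot e$ is an edge of $RX$ iff $X$ entails~$e$. We identify $RA$ with $A$ when $A$ is a model. Colimits in $\BC$ are reflections of colimits in $\Str(\Pi)$.

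\begin{expl}
The category $\Met$ of $1$-bounded metric spaces uses binary relations $=_\epsilon$ for rational $\epsilon\in[0,1]$, with $=_0$ serving as~$\approx$. Its finitary axioms are reflexivity, symmetry, the triangle inequality, upward closure in~$\epsilon$, and $x=_1y$. Its infinitary axioms are
\[
\Arch_\epsilon\colon\qquad\{x=_\delta y\mid\delta>\epsilon\}\Longrightarrow x=_\epsilon y\qquad(\epsilon<1).
\]
\end{expl}

\paragraph*{Monads}
A monad $(T,\eta,\mu)$ on $\BC$ is \emph{enriched} if $\alpha(Tf_1,\dots,Tf_n)$ is an edge of $[TX,TY]$ whenever $\alpha(f_1,\dots,f_n)$ is an edge of $[X,Y]$. We write $\BC^T$ for its category of Eilenberg-Moore algebras. We use Beck's theorem~\cite[Section~VI.7]{MacLane98}: a right adjoint $U$ that creates coequalizers of $U$-split pairs is monadic. We also use that monad morphisms $S\to T$ correspond bijectively and functorially to functors $\BC^T\to\BC^S$ over~$\BC$~\cite[Theorem~3.6.3]{BW05}.

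\section{Rules and Unfoldings}\label{S:rules}

A $\kappa$-directed colimit of models, formed in $\Str(\Pi)$, satisfies the set $\cA_\kappa$ of those axioms in~$\cA$ that have fewer than~$\kappa$ premisses. It may violate the others. We first describe the steps by which this is repaired.

\begin{defn}
A \emph{rule} $(\Phi,\Psi)$ consists of a structure~$\Phi$ and a set~$\Psi$ of edges entailed by~$\Phi$. \emph{Applying} it to~$X$ along a morphism $z\colon\Phi\to X$ yields the structure $X+z\cdot\Psi$, obtained by adding the edges $z\cdot\Psi$ to~$X$.

Given a set~$\cB$ of rules, the structures \emph{reachable} from~$X$ form the least set that contains~$X$ and is closed under application of rules in~$\cB$ and under $\kappa$-directed unions. We call $\cB$ a \emph{$\kappa$-basis} if $\overline X$ is reachable from~$X$ whenever $X$ satisfies~$\cA_\kappa$.
\end{defn}

Each axiom in $\cA$ is a rule with one conclusion, the points of $\Phi$ being the variables that occur in the axiom. Bases always exist, and often there are small ones:

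\begin{propn}\label{P:bases}
The following are $\kappa$-bases:
\begin{enumerate}
\item for $\kappa\ge\lambda$, the empty set;
\item for $\kappa=\omega$, the set $\cA$ itself;
\item for any $\kappa$, the set of all rules $(\Phi,\Psi)$, up to renaming, where $\Phi$ has fewer than $\max(\kappa,\lambda)$ points and edges and $\Psi$ has fewer than $\kappa$ elements;
\item for $\kappa=\omega$ and $\BC=\Met$, the set of the rules $\Arch_\epsilon$.
\end{enumerate}
\end{propn}

We next describe the ways in which a context can overlap with the conclusions of a rule.

\begin{defn}
A \emph{match} on a context $\Gamma$ consists of a rule $(\Phi,\Psi)$ and a partial map $m\colon\Edge(\Gamma)\rightharpoonup\Psi$ that preserves relation symbols. Its \emph{unfolding} $\Gamma[m]$ is the following structure. The set of points is the quotient of $|\Gamma|+|\Phi|$ by the least equivalence that makes $d$ and $m(d)$ the same edge for all $d\in\dom m$. We write $u$ and $w$ for the canonical maps from $|\Gamma|$ and $|\Phi|$ into this set. The edges are
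\[
u\cdot d\quad(d\in\Edge(\Gamma)\setminus\dom m)\qquad\text{and}\qquad w\cdot d\quad(d\in\Edge(\Phi)).
\]
We put $\Gamma[m]^+=\Gamma[m]+w\cdot\Psi$.
\end{defn}

Thus $u$ is a morphism $\Gamma\to\Gamma[m]^+$, and $R(\Gamma[m])=R(\Gamma[m]^+)$. An unfolding need not be a context.

\begin{expl}
Unfolding $\{x=_\epsilon y\}$ by $\Arch_\epsilon$ gives $\{x=_\delta y\mid\delta>\epsilon\}$. Unfolding $\{x\le y\}$ by transitivity gives $\{x\le z,\ z\le y\}$.
\end{expl}

Suppose that $z\colon\Phi\to X$ is a morphism and $f\colon|\Gamma|\to|X|$ is a map with $f\cdot d=z\cdot m(d)$ for $d\in\dom m$, and $f\cdot d\in\Edge(X)$ for the other edges $d$ of~$\Gamma$. Then $f$ and $z$ combine into a morphism
\[
\langle f,z\rangle\colon\Gamma[m]\to X,
\]
which is also a morphism $\Gamma[m]^+\to X+z\cdot\Psi$. In particular, a morphism $g\colon\Gamma\to\Delta$ and a match $m$ on~$\Delta$ induce the match $mg\colon d\mapsto m(g\cdot d)$ on~$\Gamma$ and the morphism
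\[
g[m]=\langle u\cdot g,w\rangle\colon\Gamma[mg]\to\Delta[m].
\]

\begin{lem}\label{L:match}
Let $(\Phi,\Psi)$ be a rule and $z\colon\Phi\to X$ a morphism. One can assign to every morphism $f\colon\Gamma\to X+z\cdot\Psi$ from a context a match $m_f$ on $\Gamma$ for this rule such that $\langle f,z\rangle\colon\Gamma[m_f]\to X$ is defined, $m_{f\cdot g}=m_fg$ for all morphisms $g$ from contexts into~$\Gamma$, and $m_f$ is empty if $f$ is a morphism into~$X$.
\end{lem}

\section{Stable Algebraic Theories}\label{S:theories}

We now introduce our theories and establish the theory-to-monad direction.

\paragraph*{Theories and their algebras}
A \emph{signature} is a set $\Sigma$ of symbols $\sigma$, each with a context $\ari(\sigma)$ as its \emph{arity}. \emph{Terms} over a set are generated from its elements, the variables, by forming $\sigma(f)$ for maps $f$ from $|\ari(\sigma)|$ to terms. We write $\tau\cdot t$ for the result of applying a substitution~$\tau$ to~$t$. A \emph{flat term} over a structure $X$ is a term $\sigma(f)$ where $f\colon\ari(\sigma)\to X$ is a morphism.

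A \emph{relation} $\Delta\vdash e$ consists of a context $\Delta$ and an edge $e$ in the terms over~$|\Delta|$. It is \emph{flat} if the terms in $e$ are flat terms over~$\Delta$. For $\sigma\in\Sigma$ and an $n$-ary $\alpha\in\Pi$ we have the flat relation
\[
\Gamma_\alpha\vdash\alpha(\sigma(j_1),\dots,\sigma(j_n)).\tag{Mor}
\]
Here $\Gamma_\alpha$ consists of $n$ disjoint copies of $\Gamma=\ari(\sigma)$, with injections $j_1,\dots,j_n$, and the further edges $\alpha(j_1(x),\dots,j_n(x))$ for $x\in|\Gamma|$.

\begin{defn}
A \emph{$\kappa$-small theory} $(\Sigma,\cL,\cE)$ consists of a signature~$\Sigma$, a set $\cL$ of flat relations, the \emph{laws}, which includes all relations (Mor), and a set $\cE$ of arbitrary relations, the \emph{axioms}.
\end{defn}

The signature and the laws determine a functor $\Fl\colon\Str(\Pi)\to\Str(\Pi)$. The points of $\Fl X$ are the flat terms over~$X$, and its edges are the instances $v\cdot e$ of laws $\Delta\vdash e$ along morphisms $v\colon\Delta\to X$. Morphisms act by substitution. As contexts are $\kappa$-presentable, $\Fl$ is $\kappa$-accessible.

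Given an $\Fl$-algebra $a\colon\Fl A\to A$ and a map $h$ from a set into~$|A|$, the partial evaluation map $h^\#$ is defined by $h^\#(x)=h(x)$ and $h^\#(\sigma(f))=a(\sigma(h^\#\cdot f))$. The latter is defined iff $h^\#\cdot f$ is total and is a morphism $\ari(\sigma)\to A$. An edge $e$ between terms \emph{holds under}~$h$ if $h^\#\cdot e$ is defined and is an edge of~$A$. The algebra \emph{satisfies} $\Delta\vdash e$ if $e$ holds under all morphisms $\Delta\to A$.

\begin{defn}
A \emph{weak algebra} of the theory is an $\Fl$-algebra that satisfies $\cE$ and whose carrier satisfies~$\cA_\kappa$. It is an \emph{algebra} if its carrier lies in~$\BC$. The algebras and their homomorphisms form the \emph{variety}~$\V$ of the theory.
\end{defn}

By (Mor), an algebra is a model $A$ with morphisms $[\ari(\sigma),A]\to A$ satisfying $\cL\cup\cE$. So the semantics is that of~\cite{FMS21}.

\paragraph*{Stability}
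A \emph{term structure} over a structure~$Y$ is a structure~$Z$ whose points are terms over~$|Y|$ such that $Y\subseteq Z$ and $\Fl Z\subseteq Z$. Here a flat term whose arguments are terms is read as a term. We let $\Loc(Y)$ be the least term structure over~$Y$ that is a premodel and contains $v\cdot e$, together with the terms in it, for every axiom $\Delta\vdash e$ and every morphism $v\colon\Delta\to Y$. In other words, $\Loc(Y)$ contains what can be derived when laws and Horn axioms are used freely, but the axioms in $\cE$ are applied only to the points and edges of $Y$ itself.

\begin{defn}\label{D:stable}
Let $\cB$ be a set of rules, and consider only matches for rules in~$\cB$. A choice of \emph{derivatives} assigns to each $\sigma\in\Sigma$ and each match $m$ on $\ari(\sigma)$ a flat term $\sigma^m$ over $\ari(\sigma)[m]$, with $\sigma^m=\sigma(u)$ if $m$ is empty. For a flat term $t=\sigma(g)$ over a context~$\Delta$ and a match $m$ on~$\Delta$, we then put
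\[
t^m=g[m]\cdot\sigma^{mg},
\]
a flat term over $\Delta[m]$. The theory is \emph{$\cB$-stable} if derivatives can be chosen such that:
\begin{enumerate}[label=(S\arabic*)]
\item for each $\sigma\in\Sigma$ and each match $m$ on $\ari(\sigma)$, the structure $\Fl(\ari(\sigma)[m]^+)$ entails $\sigma(u)\approx\sigma^m$;
\item for each law $\Delta\vdash\alpha(t_1,\dots,t_n)$ and each match $m$ on~$\Delta$, the structure $\Fl(\Delta[m])$ entails $\alpha(t_1^m,\dots,t_n^m)$;
\item for each axiom $\Delta\vdash e$ and each match $m$ on~$\Delta$, the edge $u\cdot e$ lies in $\Loc(\Delta[m])$.
\end{enumerate}
\end{defn}

All three conditions are automatic for empty matches. They are derivability conditions, each involving one item of the theory and one copy of one rule.

\begin{expl}\label{E:stable}
\begin{enumerate}
\item For $\kappa\ge\lambda$ and $\cB=\emptyset$, every $\kappa$-small theory is stable.
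\item Let $\BC=\Met$ and $\kappa=\omega$, and let $\cB$ consist of the rules $\Arch_\epsilon$. A nonexpansive operation on $\{(x,y)\mid d(x,y)<1/2\}$ is outside the scope of the finitary theories of~\cite[Remark~5.7]{FMS21}. It has a stable presentation by symbols $\sigma_\epsilon$ of arity $\{x=_\epsilon y\}$ for $\epsilon<1/2$, with laws
\begin{align*}
x=_\epsilon y,\ x=_{\epsilon'}y&\vdash\sigma_\epsilon(x,y)=_0\sigma_{\epsilon'}(x,y),\\
x=_\epsilon y,\ x'=_{\epsilon'}y',\ x=_\gamma x',\ y=_{\gamma'}y'&\vdash\sigma_\epsilon(x,y)=_\delta\sigma_{\epsilon'}(x',y')\qquad(\delta\ge\gamma,\gamma').
\end{align*}
The derivative of $\sigma_\epsilon$ is $\sigma_{\epsilon^+}(x,y)$, for any rational $\epsilon^+$ with $\epsilon<\epsilon^+<1/2$.
\item In the same setting, take operations whose arities have no edges. A \emph{continuous equation scheme}~\cite{MPP16} is a family
\[
x_1=_{\epsilon_1}y_1,\dots,x_n=_{\epsilon_n}y_n\vdash s=_\delta t\qquad(\delta\ge f(\epsilon_1,\dots,\epsilon_n))
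\]
with $f\colon[0,1]^n\to[0,1]$ continuous. Take as laws the schemes with $f=\max$ that make the operations nonexpansive, and as axioms any union of schemes. The resulting theory is stable. By Theorem~\ref{T:monadic} its monad is finitary, as conjectured in~\cite[Remark~4.20]{FMS21}.
\end{enumerate}
\end{expl}

\paragraph*{Constructing free algebras}
For the rest of this section, fix a $\kappa$-basis $\cB$ and a $\cB$-stable $\kappa$-small theory with variety~$\V$. The key consequence of stability is that the reflector $R$ lifts to algebras.

\begin{propn}\label{P:lift}
For every weak algebra $X$, the model $RX$ carries an algebra structure such that $r_X$ is a homomorphism and every homomorphism from $X$ to an algebra factorizes uniquely through $r_X$ by a homomorphism.
\end{propn}

For a structure $Y$, let $W(Y)$ be the least term structure $Z$ over $Y$ that satisfies $\cA_\kappa$ and the following condition.
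\begin{enumerate}[label=(Ax)]
\item For every axiom $\Delta\vdash e$ and every morphism $\tau\colon\Delta\to Z$, the structure $Z$ contains the edge $\tau\cdot e$. For each subterm $\sigma(f)$ of a term in~$e$, it also contains the point $\tau\cdot\sigma(f)$ and the edges $\tau\cdot f\cdot d$ for $d\in\Edge(\ari(\sigma))$.
\end{enumerate}
Each closure rule defining $W(Y)$ has fewer than $\kappa$ premisses. For $\kappa=\omega$, its points and edges therefore have finite derivations.

\begin{thm}[Postponement]\label{T:free}
The algebra $RW(Y)$ is free on $Y$ in~$\V$. An edge between points of $W(Y)$ holds under all morphisms from $Y$ into algebras in $\V$ iff it is entailed by $W(Y)$.
\end{thm}

Over $\Met$, for example, the distance between two terms of $W(Y)$ in the free algebra is the infimum of the bounds that have finite derivations.

\begin{thm}\label{T:monadic}
The forgetful functor $\V\to\BC$ is monadic, and its monad is enriched and $\kappa$-accessible.
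\end{thm}

\begin{rem}
For uncountable $\kappa$, stability under $\cA$ alone does not suffice. Let $\kappa=\omega_1$, and let $\Horn$ have unary predicates $P_n$, $Q_{n,\beta}$, $O$ and axioms $\{Q_{n,\beta}(x)\mid\beta<\omega_1\}\Longrightarrow P_n(x)$ for $n<\omega$. The theory without operations and with axioms $\{P_n(x)\mid n\ge k\}\vdash O(x)$ for $k<\omega$ is $\cA$-stable, since each match removes at most one edge. The one-point algebras in which just the predicates $Q_{n,\beta}$ with $\beta<\gamma$ hold form a chain indexed by $\gamma<\omega_1$. Its colimit in $\BC$ satisfies all $P_n$ but not~$O$, so the monad does not preserve it.
\end{rem}

\section{Enriched Accessible Monads}\label{S:monads}

We turn to the monad-to-theory direction. Let $(T,\eta,\mu)$ be an enriched $\kappa$-accessible monad on~$\BC$. Let $\Sigma_T$ be the disjoint union of the sets $|TR\Gamma|$ over all contexts~$\Gamma$, the elements of $|TR\Gamma|$ having arity~$\Gamma$. A flat term over a structure~$X$ has the \emph{value}
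\[
\sem{\sigma(f)}=TRf(\sigma)\in TRX.
\]
Let $\cL_T$ consist of all flat relations $\Delta\vdash e$ such that $\sem e$ is an edge of $TR\Delta$.

\begin{lem}\label{L:theta}
The set $\cL_T$ includes the relations \textup{(Mor)}. For every structure~$X$, the map $\sem-\colon\Fl X\to TRX$ is a morphism and induces an isomorphism $\theta_X\colon R\Fl X\to TRX$, naturally in~$X$.
\end{lem}

For $s\in\Fl\Fl X$ we put $\sem s_2=T\theta_X(\sem s)\in TTRX$.

\begin{defn}\label{D:induced}
The theory \emph{induced by} $T$ is $(\Sigma_T,\cL_T,\cE_T)$, where $\cE_T$ consists of
\begin{enumerate}
\item $\{x\}\vdash\iota(x)\approx x$, where the context $\{x\}$ has no edges and $\iota=\eta(r(x))\in TR\{x\}$;
\item $\Delta\vdash s\approx t$ for all contexts $\Delta$ and all $s\in\Fl\Fl\Delta$, $t\in\Fl\Delta$ with $\mu(\sem s_2)=\sem t$.
\end{enumerate}
\end{defn}

\begin{propn}\label{P:induced}
The induced theory is $\cB$-stable for every set $\cB$ of rules, and its variety is isomorphic over $\BC$ to~$\BC^T$.
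\end{propn}

Together with Theorem~\ref{T:monadic}, this gives our main result.

\begin{thm}\label{T:main}
Let $\Horn$ be any Horn theory, $\kappa$ any regular cardinal, and $\cB$ any $\kappa$-basis. A monad on $\Str(\Horn)$ is enriched and $\kappa$-accessible iff it is isomorphic to the free-algebra monad of a $\cB$-stable $\kappa$-small theory. The category of these monads is dually equivalent to the category of varieties of such theories and functors over $\Str(\Horn)$.
\end{thm}

Since stability is checked one item at a time, presentations decompose into small stable parts.

\begin{cor}\label{C:countable}
Let $\Pi$ and $\cA$ be countable, $\lambda\le\omega_1$, and $\kappa=\omega$. Every $\cA$-stable theory is the union of its countable $\cA$-stable subtheories. Hence every finitary enriched monad on $\BC$ is generated by the images of finitary enriched monads with countable presentations.
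\end{cor}

\section{Independent Operations}\label{S:nogo}

In a stable theory, an operation may have to be accompanied by its derivatives, and these by theirs. In Example~\ref{E:stable}(2), the whole family can be merged into one operation with a generalized domain. We show that this cannot be done in general. We admit a very liberal notion of arity and make no assumption on the form of axioms.

\begin{defn}
An \emph{arity functor} with set of \emph{arguments} $I$ is a functor $D\colon\BC\to\BC$ such that $|DX|\subseteq|X|^I$ and morphisms act componentwise. The set $I$ and the edges of $DX$ are arbitrary.

An \emph{operation} of a monad $S$ is a natural transformation $\sigma\colon D\to S$ from an arity functor. A subset of $SX$ is \emph{closed} under $\sigma$ if it contains $\mu(\sigma_{SX}(a))$ whenever it contains all entries of $a\in DSX$. A class of operations \emph{generates} $S$ if, for every~$X$, no proper subset of $SX$ containing the image of $\eta_X$ is closed under all of them.
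\end{defn}

The operations of a presentation generate its monad as soon as all elements of free algebras are values of terms.

\begin{defn}\label{D:indep}
An operation $\sigma\colon D\to T$ is \emph{independent} if at least one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item Free $D$-algebras exist, and their monad is $\kappa$-accessible.
\item For some finite $n\ge1$ there are a $\kappa$-accessible monad $S$, generated by operations with at most $n$ arguments, and a monad morphism $\varphi\colon S\to T$, such that $\sigma=\varphi\cdot\sigma'$ for one of the generating operations~$\sigma'$.
\end{enumerate}
\end{defn}

\paragraph*{The base category}
Let $\Horn_\kappa$ be the theory of sets with a preorder $\le$ and equivalence relations $\sim_\beta$ for $\beta<\kappa$, subject to
\[
x\sim_\gamma y\Longrightarrow x\sim_\beta y\quad(\beta\le\gamma),\qquad\{x\sim_\beta y\mid\beta<\kappa\}\Longrightarrow x\approx y,
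\]
and the axioms of Assumption~\ref{A:eq}. This theory is $\kappa^+$-ary. The models of $\Horn_\omega$ are the preordered ultrametric spaces whose non-zero distances have the form $2^{-n}$ with $n<\omega$. Coproducts of models are disjoint unions.

\paragraph*{The monad}
A \emph{route} in a model $X$ is a triple $(x,y,Q)$. Here $Q$ is a finite set of pairs $(p,q)$ with $p\ne q$ and $p\sim_0q$, and $y$ can be reached from $x$ by finitely many steps in ${\le}\cup Q$. A map $f$ acts on triples by
\[
f_*(x,y,Q)=\bigl(f(x),f(y),\{(f(p),f(q))\mid(p,q)\in Q,\ f(p)\ne f(q)\}\bigr).
\]
Let $FX$ consist of the routes in $X$ and one more point~$\bot$. Any two points of $FX$ are related by~$\le$. The point $\bot$ is $\sim_\beta$-related only to itself. Two routes are $\sim_\beta$-related iff they have the same image under $(\pi_\beta)_*$, where $\pi_\beta\colon|X|\to|X|/{\sim_\beta}$ is the quotient map. A morphism $f$ acts as $f_*$ on routes and fixes~$\bot$.

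Put $TX=X+FX$, with $\eta_X$ the left injection. For $f\colon X\to TY$, the set $X_f=f^{-1}[Y]$ is a coproduct summand of~$X$. We extend $f$ to $f^*\colon TX\to TY$ by $f^*(\bot)=\bot$ and
\[
f^*(x,y,Q)=\begin{cases}f_*(x,y,Q\cap X_f^2)&\text{if }x\in X_f,\\ \bot&\text{otherwise.}\end{cases}
\]

\begin{lem}\label{L:route}
These data form a Kleisli triple on $\Str(\Horn_\kappa)$, whose monad $T$ is enriched and $\kappa$-accessible.
\end{lem}

\begin{thm}\label{T:nogo}
The monad $T$ is not generated by its independent operations.
\end{thm}

The reason is that a route $(x,y,\emptyset)$ may use an inequality $x\le y$ that appears only in a colimit, after several gaps have closed. At every earlier stage, a preimage of the route has to mention all of these gaps. Case~(b) of Definition~\ref{D:indep} shows that the countable presentations in Corollary~\ref{C:countable} cannot be replaced with finite ones, or with ones of bounded arity. Case~(a) yields the following.

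\begin{cor}\label{C:nogo}
There is no class $\mathcal D$ of arity functors on $\Str(\Horn_\kappa)$ such that each $D\in\mathcal D$ has a $\kappa$-accessible free-algebra monad and each enriched $\kappa$-accessible monad is generated by operations with arities in~$\mathcal D$.
\end{cor}

For a $\kappa$-ary Horn theory, the functors $[\Gamma,-]$ for contexts $\Gamma$ do form such a class. So $\kappa^+$ is the least possible arity of a counterexample.

\section{Conclusions}

We have extended the monad-theory correspondence of~\cite{FMS21} to all ranks over all relational Horn theories. The additional ingredient is stability, a derivability condition on overlaps with rules of the base. It also allows the large rules to be postponed. Conditions linking different operations cannot be avoided in general once the base has an axiom with $\kappa$ premisses.

Two questions remain. We have not determined for which individual Horn theories independent operations do suffice. Also, for $\omega<\kappa<\lambda$ the basis of Proposition~\ref{P:bases}(3) is large, and smaller bases for particular theories would be useful.

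\appendix

\section{Details for Section~\ref{S:rules}}

\begin{proof}[Proof of Proposition~\ref{P:bases}]
Let $X$ satisfy $\cA_\kappa$. Every structure reachable from $X$ lies between $X$ and~$\overline X$.

(1) Here $\cA_\kappa=\cA$, so $X=\overline X$.

(2) The reachable structures are closed under directed unions, so Zorn's lemma gives a maximal one. It is closed under all axioms in~$\cA$, hence equals~$\overline X$.

(3) Consider the edges entailed by some $\Phi\subseteq X$ with fewer than $\lambda$ points and edges. By regularity of $\lambda$ they form a premodel, so they are all the edges of~$\overline X$. Any set $\Psi$ of fewer than $\kappa$ of them is therefore entailed by some $\Phi\subseteq X$ of size less than $\max(\kappa,\lambda)$. So $X+\Psi$ is reachable, and $\overline X$ is the $\kappa$-directed union of these structures.

(4) The function $d(x,y)=\inf\{\epsilon\mid(x=_\epsilon y)\in\Edge(X)\}$ is a pseudometric, and $x=_\delta y$ is an edge of $X$ whenever $\delta>d(x,y)$ or $\delta=1$. The edges $x=_\epsilon y$ with $d(x,y)\le\epsilon$ form a premodel containing~$X$. Each of them that is missing from $X$ is added by one application of $\Arch_\epsilon$ to~$X$. So this premodel is $\overline X$, and it is a directed union of reachable structures.
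\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:match}]
For each edge $e\in z\cdot\Psi$ that is not in $X$, choose $\psi_e\in\Psi$ with $z\cdot\psi_e=e$. Put $m_f(d)=\psi_{f\cdot d}$ if $f\cdot d\notin\Edge(X)$, and leave $m_f(d)$ undefined otherwise. Then $f$ and $z$ meet the conditions for $\langle f,z\rangle$ to be defined, and $m_f$ is empty if $f$ is a morphism into~$X$. Since $m_f(d)$ depends only on $f\cdot d$, we have $m_{f\cdot g}=m_fg$.
\end{proof}

\section{Details for Section~\ref{S:theories}}

\paragraph*{Details for Example~\ref{E:stable}}
In an unfolding by $\Arch_\epsilon$, each matched edge $x=_\epsilon y$ is replaced with all the edges $u(x)=_{\epsilon'}u(y)$ for $\epsilon'>\epsilon$.

For (3), the arities have no edges, so (S1) is automatic and $t^m=u\cdot t$ for all flat terms~$t$. Take a member $\Delta\vdash s=_\delta t$ of a scheme and a match $m$ on $\Delta$ for $\Arch_\epsilon$. Raise the parameters of the matched premisses from $\epsilon$ to $\epsilon'>\epsilon$. Then $u$ is a morphism from the modified context to $\Delta[m]$. If $\delta=1$, the edge $u\cdot(s=_\delta t)$ is an instance of the scheme along this morphism. Otherwise, continuity of $f$ shows that for each $\delta'>\delta$ the edge $u\cdot(s=_{\delta'}t)$ is such an instance, for $\epsilon'$ close enough to~$\epsilon$. Then $\Arch_\delta$ yields $u\cdot(s=_\delta t)$. This proves (S2) and (S3).

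For (2), condition (S1) is an instance of the first law. For (S2), use the same law with each matched parameter among $\epsilon,\epsilon'$ replaced with $\epsilon^+$ or $(\epsilon')^+$, respectively. Treat matched parameters among $\gamma,\gamma'$ as in the previous paragraph, with $f=\max$.

\paragraph*{Evaluation}
The following two facts are proved by induction on terms.
\begin{enumerate}[label=(E\arabic*)]
\item If $k$ is a homomorphism of $\Fl$-algebras and $h^\#(t)$ is defined, then $(k\cdot h)^\#(t)$ is defined and equals $k(h^\#(t))$. So an edge that holds under $h$ also holds under $k\cdot h$.
\item If $h^\#\cdot\tau$ is total, then $h^\#(\tau\cdot t)=(h^\#\cdot\tau)^\#(t)$, and either side is defined iff the other is.
\end{enumerate}

\begin{lem}\label{L:sound}
Let $(A,a)$ be an $\Fl$-algebra and $h\colon Y\to A$ a morphism. Let $Z_h$ consist of the terms on which $h^\#$ is defined and the edges that hold under~$h$.
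\begin{enumerate}
\item If $A$ is a model, and $e$ holds under $h\cdot v$ for all axioms $\Delta\vdash e$ and all morphisms $v\colon\Delta\to Y$, then $\Loc(Y)\subseteq Z_h$.
\item If $A$ is a weak algebra, then $W(Y)\subseteq Z_h$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $h^\#\colon Z_h\to A$ preserves and reflects edges. So $Z_h$ satisfies every axiom in $\cA$ that $A$ satisfies. Clearly $Y\subseteq Z_h$. On the points of $\Fl Z_h$, evaluation is defined and equals the morphism $a\cdot\Fl(h^\#)$. Hence $\Fl Z_h\subseteq Z_h$, and $Z_h$ is a term structure. In (1), it is a premodel and contains all instances $v\cdot e$ by (E2).

In (2), let $\Delta\vdash e$ be an axiom and $\tau\colon\Delta\to Z_h$ a morphism. Then $e$ holds under the morphism $h^\#\cdot\tau$. In particular each subterm $\sigma(f)$ has a value, so the edges $f\cdot d$ for $d\in\Edge(\ari(\sigma))$ hold as well. By (E2), $Z_h$ satisfies (Ax).
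\end{proof}

\paragraph*{Lifting the reflector}
Put $G=R\cdot\Fl\colon\Str(\Pi)\to\BC$. This functor is $\kappa$-accessible, because $\Fl$ is and $R$ is a left adjoint.

\begin{lem}\label{L:step}
Let $X'=X+z\cdot\Psi$ arise by applying a rule in~$\cB$, and let $j\colon X\to X'$ be the inclusion. Then $Gj$ is an isomorphism.
\end{lem}

\begin{proof}
Using the matches of Lemma~\ref{L:match}, define $k\colon|\Fl X'|\to|\Fl X|$ by
\[
k(\sigma(f))=\langle f,z\rangle\cdot\sigma^{m_f}.
\]
Let $v\colon\Delta\to X'$ be a morphism from a context, and let $t=\sigma(g)$ be flat over~$\Delta$. We have $m_{v\cdot g}=m_vg$ and $\langle v\cdot g,z\rangle=\langle v,z\rangle\cdot g[m_v]$. Therefore
\[
k(v\cdot t)=\langle v,z\rangle\cdot g[m_v]\cdot\sigma^{m_vg}=\langle v,z\rangle\cdot t^{m_v}.
\]
Every edge of $\Fl X'$ has the form $v\cdot\alpha(t_1,\dots,t_n)$ for a law $\Delta\vdash\alpha(t_1,\dots,t_n)$. By the last equation, $k$ sends it to the image of $\alpha(t_1^{m_v},\dots,t_n^{m_v})$ under the morphism $\Fl\langle v,z\rangle\colon\Fl(\Delta[m_v])\to\Fl X$. By (S2), this image is entailed by $\Fl X$. So $r_{\Fl X}\cdot k$ is a morphism, and it induces a morphism $\bar k\colon GX'\to GX$.

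If $f$ is a morphism into~$X$, then $m_f$ is empty and $k(\sigma(f))=\sigma(f)$. Hence $\bar k\cdot Gj=\id$. For arbitrary $f\colon\ari(\sigma)\to X'$, apply the morphism $\Fl\langle f,z\rangle\colon\Fl(\ari(\sigma)[m_f]^+)\to\Fl X'$ to (S1). This shows that $\Fl X'$ entails $\sigma(f)\approx k(\sigma(f))$. Hence $Gj\cdot\bar k=\id$.
\end{proof}

\begin{lem}\label{L:invert}
If $X$ satisfies $\cA_\kappa$, then $Gr_X$ is an isomorphism.
\end{lem}

\begin{proof}
Consider the structures $Y$ between $X$ and $\overline X$ such that $G$ inverts the inclusion $X\to Y$. They include~$X$. They are closed under application of rules in $\cB$ by Lemma~\ref{L:step}, and under $\kappa$-directed unions since $G$ is $\kappa$-accessible. As $\cB$ is a $\kappa$-basis, they include~$\overline X$.

It remains to show that $G$ inverts the quotient map $q\colon\overline X\to RX$. Choose a section $s$ of~$q$. It is a morphism because $q$ reflects edges. For every morphism $f\colon\ari(\sigma)\to\overline X$, the morphisms $s\cdot q\cdot f$ and $f$ are pointwise $\approx$-related. By (Mor) for~$\approx$, the structure $\Fl\overline X$ has the edge $\sigma(s\cdot q\cdot f)\approx\sigma(f)$. So $Gs\cdot Gq=\id$, and also $Gq\cdot Gs=\id$.
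\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:lift}]
On a model~$A$, morphisms $\Fl A\to A$ correspond to morphisms $GA\to A$, with the same homomorphisms. Let $a\colon\Fl X\to X$ be the given structure, and equip $RX$ with
\[
a'=Ra\cdot(Gr_X)^{-1}\colon GRX\to RX.
\]
Then $a'\cdot r_{\Fl RX}\cdot\Fl r_X=a'\cdot Gr_X\cdot r_{\Fl X}=r_X\cdot a$, so $r_X$ is a homomorphism. If $h$ is a homomorphism from $X$ to an algebra $b\colon GA\to A$, then $Rh\cdot Ra=b\cdot Gh$. Thus
\[
Rh\cdot a'\cdot Gr_X=b\cdot Gh=b\cdot GRh\cdot Gr_X.
\]
Cancelling $Gr_X$, we see that the unique factorization $Rh\colon RX\to A$ of $h$ is a homomorphism.

We still have to show that $RX$ satisfies~$\cE$. Call a structure $Y$ between $X$ and $\overline X$ \emph{good} if $e$ holds in $RX$ under $r_X\cdot v$, for all axioms $\Delta\vdash e$ and all morphisms $v\colon\Delta\to Y$. By (E1), $X$ is good. Since contexts are $\kappa$-presentable, $\kappa$-directed unions of good structures are good.

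Let $Y$ be good, and let $Y'=Y+z\cdot\Psi$ arise by applying a rule in~$\cB$. Take an axiom $\Delta\vdash e$ and a morphism $v\colon\Delta\to Y'$. Lemma~\ref{L:match} gives a morphism $\langle v,z\rangle\colon\Delta[m_v]\to Y$. Put $h=r_X\cdot\langle v,z\rangle\colon\Delta[m_v]\to RX$. Since $Y$ is good, $h$ meets the hypothesis of Lemma~\ref{L:sound}(1). By (S3), the edge $u\cdot e$ therefore holds under~$h$. This means that $e$ holds under $h\cdot u=r_X\cdot v$. So $Y'$ is good.

It follows that $\overline X$ is good. Every morphism $\Delta\to RX$ lifts to $\overline X$ along the section $s$ from the proof of Lemma~\ref{L:invert}. Hence $RX$ satisfies~$\cE$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:free}]
The inclusion $\Fl W(Y)\subseteq W(Y)$ makes $W(Y)$ an $\Fl$-algebra. Let $\Delta\vdash e$ be an axiom and $\tau\colon\Delta\to W(Y)$ a morphism. By (Ax) and induction, every subterm $t$ of a term in $e$ has the value $\tau\cdot t$ under~$\tau$. So $e$ holds under~$\tau$, and $W(Y)$ is a weak algebra.

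Let $h\colon Y\to A$ be a morphism into a weak algebra. By Lemma~\ref{L:sound}(2), $h^\#$ restricts to a homomorphism $W(Y)\to A$ extending~$h$. Whenever a closure rule puts a point $\sigma(g)$ into $W(Y)$, the map $g$ is a morphism into $W(Y)$. So this extension is unique, by induction on terms. Thus $W(Y)$ is the free weak algebra on~$Y$, and by Proposition~\ref{P:lift}, $RW(Y)$ is the free algebra.

If $W(Y)$ entails an edge~$e$, then $e$ holds under every morphism $h$ into an algebra, since $h^\#$ is a morphism from $W(Y)$ into a model. Conversely, under the unit $Y\to RW(Y)$, evaluation on $W(Y)$ is the homomorphism $r_{W(Y)}$. If $e$ holds under the unit, it is therefore entailed by $W(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:monadic}]
By Theorem~\ref{T:free}, the forgetful functor $U\colon\V\to\BC$ has a left adjoint, and the induced monad is $TY=RW(Y)$.

\emph{Monadicity.} Let $c\colon B\to C$ be a split coequalizer in $\BC$ of two homomorphisms $A\rightrightarrows B$ in~$\V$. Every functor preserves split coequalizers. So $C$ has a unique $\Fl$-algebra structure making $c$ a homomorphism, and $c$ is then a coequalizer of $\Fl$-algebras. Every morphism $\Delta\to C$ lifts to $B$ along the splitting, so $C$ satisfies $\cE$ by (E1). Thus Beck's theorem applies.

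\emph{Accessibility.} Given a $\kappa$-directed diagram in~$\V$, let $X$ be the colimit of the carriers in $\Str(\Pi)$. As $\Fl$ preserves this colimit, $X$ is also the colimit among $\Fl$-algebras. Every morphism from a context to $X$ factorizes through some stage. So $X$ satisfies $\cA_\kappa$, and by (E1) it satisfies~$\cE$. By Proposition~\ref{P:lift}, $RX$ is the colimit in~$\V$. Its carrier is the colimit in~$\BC$. Hence $U$ is $\kappa$-accessible, and so is~$T$.

\emph{Enrichment.} Let $\alpha(f_1,\dots,f_n)$ be an edge of $[Y,Y']$. The homomorphism $W(Y)\to W(Y')$ extending $f_i$ is $t\mapsto f_i\cdot t$, and $Tf_i$ is its reflection. We claim that $\alpha(f_1\cdot t,\dots,f_n\cdot t)$ is an edge of $W(Y')$ for all $t\in W(Y)$. For variables this is the hypothesis. For $t=\sigma(g)$, the induction hypothesis says that the morphisms $f_i\cdot g$ combine into a morphism $\ari(\sigma)_\alpha\to W(Y')$, so (Mor) applies. Since $r_{W(Y)}$ is surjective, $\alpha(Tf_1,\dots,Tf_n)$ is an edge of $[TY,TY']$.
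\end{proof}

\section{Details for Section~\ref{S:monads}}

\begin{proof}[Proof of Lemma~\ref{L:theta}]
Since $r_\Gamma$ is surjective, $\alpha(Rj_1,\dots,Rj_n)$ is an edge of $[R\Gamma,R\Gamma_\alpha]$. By enrichment, $\alpha(TRj_1(\sigma),\dots,TRj_n(\sigma))$ is an edge of $TR\Gamma_\alpha$ for all $\sigma\in TR\Gamma$. So (Mor) belongs to~$\cL_T$.

We have $\sem{v\cdot t}=TRv(\sem t)$ for all morphisms $v$ and flat terms~$t$. Hence $\sem-$ is natural and sends instances of laws to edges. It thus induces a natural transformation $\theta\colon R\Fl\to TR$. Both functors are $\kappa$-accessible on $\Str(\Pi)$, so it suffices to show that $\theta_\Delta$ is invertible for contexts~$\Delta$. It is surjective because $\sigma=\sem{\sigma(\id)}$ for $\sigma\in TR\Delta$. It reflects edges because every edge $e$ between flat terms with $\sem e\in\Edge(TR\Delta)$ gives a law $\Delta\vdash e$. Reflection of $\approx$-edges gives injectivity.
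\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:induced}]
By Lemma~\ref{L:theta}, the natural maps
\[
\sem-\colon\Fl X\to TRX\qquad\text{and}\qquad\sem-_2\colon\Fl\Fl X\to TTRX
\]
are reflection maps up to isomorphism. So they are surjective, and an edge is entailed by the domain iff its value is an edge of the codomain. Since $\Fl\Fl$ is $\kappa$-accessible, we obtain:
\begin{enumerate}[label=($*$)]
\item Every element of $TTRX$ has the form $\sem{v\cdot s}_2$ for some axiom $\Delta\vdash s\approx t$ of type~(2) and some morphism $v\colon\Delta\to X$.
\end{enumerate}

\emph{Stability.} For every unfolding $Y$ we have $RY=RY^+$, so terms over $Y$ and over $Y^+$ have their values in the same model.

(S1) Let $m$ be a non-empty match on $\ari(\sigma)$, with unfolding~$Y$. By surjectivity we can choose $\sigma^m\in\Fl Y$ with the same value as $\sigma(u)\in\Fl Y^+$. Then $\Fl Y^+$ entails $\sigma(u)\approx\sigma^m$.

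(S2) Let $m$ be a match on~$\Delta$, with unfolding~$Y$. For a flat term $t=\sigma(g)$ over~$\Delta$, the choice of derivatives and naturality along $g[m]\colon\ari(\sigma)[mg]^+\to Y^+$ give $\sem{t^m}=\sem{u\cdot t}$. For a law $\Delta\vdash\alpha(t_1,\dots,t_n)$, the edge $\alpha(\sem{u\cdot t_1},\dots,\sem{u\cdot t_n})$ belongs to $TRY^+=TRY$. Hence $\Fl Y$ entails $\alpha(t_1^m,\dots,t_n^m)$.

(S3) The axiom of type (1) has only empty matches. Let $\Delta\vdash s\approx t$ be of type~(2), and let $Y=\Delta[m]$. Since $\Loc(Y)$ is a premodel containing~$Y$, it contains~$Y^+$. Being a term structure, it contains $\Fl Y^+$ and $\Fl\Fl Y^+$, and hence all edges that these entail. By~($*$) there are an axiom $\Delta'\vdash s'\approx t'$ of type (2) and a morphism $v\colon\Delta'\to Y$ with $\sem{v\cdot s'}_2=\sem{u\cdot s}_2$. Naturality of $\mu$ gives
\[
\sem{v\cdot t'}=\mu(\sem{v\cdot s'}_2)=\mu(\sem{u\cdot s}_2)=\sem{u\cdot t}.
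\]
So $\Loc(Y)$ contains the three edges
\[
u\cdot s\approx v\cdot s',\qquad v\cdot s'\approx v\cdot t',\qquad v\cdot t'\approx u\cdot t.
\]
Indeed, the first is entailed by $\Fl\Fl Y^+$, the second is an instance of an axiom along a morphism into~$Y$, and the third is entailed by $\Fl Y^+$. By transitivity, $\Loc(Y)$ contains $u\cdot s\approx u\cdot t$.

\emph{Algebras.} By Lemma~\ref{L:theta}, the $\Fl$-algebra structures $a$ on a model $A$ correspond to the morphisms $b\colon TA\to A$ via $a=b\cdot\sem-$, and the homomorphisms agree. Under the assignment $x\mapsto p$, the term $\iota(x)$ evaluates to $b(\eta_A(p))$. So the axiom of type (1) says that $b\cdot\eta_A=\id$.

Let $\Delta\vdash s\approx t$ be of type (2) and $v\colon\Delta\to A$ a morphism. Since $Ra=b\cdot\theta_A$, we have
\[
v^\#(s)=a(\Fl a(v\cdot s))=b(Tb(\sem{v\cdot s}_2)),\qquad v^\#(t)=b(\sem{v\cdot t})=b(\mu_A(\sem{v\cdot s}_2)).
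\]
By ($*$), the axioms of type (2) hold iff $b\cdot Tb=b\cdot\mu_A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The first claim combines Theorem~\ref{T:monadic} and Proposition~\ref{P:induced}. By the same two results, the varieties in question are, up to isomorphism over~$\BC$, exactly the categories $\BC^T$ for enriched $\kappa$-accessible~$T$. The correspondence between monad morphisms and functors over $\BC$ gives the dual equivalence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:countable}]
Fix derivatives witnessing stability. A finite context has countably many matches for rules in~$\cA$. Each instance of (S1)--(S3) asserts membership in a set generated by rules with countably many premisses. It is thus witnessed by a countable derivation, which mentions countably many symbols, laws and axioms.

Start with any symbol, law or axiom. Repeatedly add, for every item already present, the symbols occurring in it, their derivatives and (Mor) laws, and the items mentioned in chosen derivations of its stability conditions. After $\omega$ rounds we have a countable stable subtheory. Its monad is finitary and enriched by Theorem~\ref{T:monadic}. The reduct functor gives a morphism from this monad to the monad of the whole theory, and every operation symbol of the theory comes from some such subtheory.
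\end{proof}

\section{Details for Section~\ref{S:nogo}}

Throughout, $\BC=\Str(\Horn_\kappa)$. Let $Y$ be the colimit in $\Str(\Pi)$ of a $\kappa$-directed diagram of models. Passing to $\overline Y$ leaves the relations $\sim_\beta$ unchanged, replaces $\approx$ with their intersection, and replaces $\le$ with the transitive closure of ${\le}\cup{\approx}$. Consequently a cocone $c_i\colon X_i\to X$ on a $\kappa$-directed diagram in $\BC$ is a colimit iff the following hold.
\begin{enumerate}[label=(C\arabic*)]
\item The $c_i$ are jointly surjective.
\item If $c_i(p)\sim_\beta c_i(q)$, then the images of $p$ and $q$ are $\sim_\beta$-related at some later stage.
\item The preorder of $X$ is generated by the images of the preorders of the~$X_i$.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{L:route}]
The relations $\sim_\beta$ on $FX$ form a descending chain of equivalences. They separate points, since $\pi_\beta$ is injective on any given finite set for large~$\beta$. So $FX$ is a model. We have $(g\cdot f)_*=g_*\cdot f_*$ for all maps. A morphism $f$ sends routes to routes, and $Ff$ preserves $\sim_\beta$ because $\pi_\beta\cdot f$ factorizes through~$\pi_\beta$. If $f\sim_\beta g$ pointwise, then $\pi_\beta\cdot f=\pi_\beta\cdot g$, so $Ff\sim_\beta Fg$ pointwise. Enrichment for $\le$ and $\approx$ is trivial. Hence $F$ and $T$ are enriched.

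\emph{Accessibility.} Let $c_i\colon X_i\to X$ be a $\kappa$-directed colimit. We verify (C1)--(C3) for the cocone $Fc_i$. Given a route $(x,y,Q)$ in~$X$, use (C3) to choose a path from $x$ to $y$ whose steps lie in $Q$ or are images of inequalities. At a common stage~$i$, choose lifts $x',y'$ of $x,y$, a lift of every pair in~$Q$, and a lift of every inequality step to an inequality. This gives lifts $(a_1,b_1),\dots,(a_l,b_l)$ of the steps of the path. Put $b_0=x'$ and $a_{l+1}=y'$. Let $Q'$ consist of the lifts of the pairs in $Q$ and the pairs $(b_h,a_{h+1})$ for $0\le h\le l$; each of the latter is identified by~$c_i$. By (C2), after passing to a later stage all pairs in $Q'$ are $\sim_0$-related. After deleting diagonal pairs, $(x',y',Q')$ is a route that is mapped to $(x,y,Q)$. This proves (C1).

For (C2), let $t,t'$ be routes in $X_i$ with $(\pi_\beta\cdot c_i)_*t=(\pi_\beta\cdot c_i)_*t'$. Only finitely many points occur in $t$ and~$t'$. At some later stage, any two of them are $\sim_\beta$-related iff their images in $X$ are. At that stage the images of $t$ and $t'$ are $\sim_\beta$-related. Finally, (C3) holds because any two points of $FX$ come from a common stage. So $F$ is $\kappa$-accessible, and hence so is~$T$.

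\emph{Kleisli laws.} No edge of $X$ connects $X_f$ with its complement. So for $x\in X_f$, a path witnessing a route $(x,y,Q)$ stays in~$X_f$, and $(x,y,Q\cap X_f^2)$ is a route in~$X_f$. Two $\sim_\beta$-related routes start both inside or both outside~$X_f$. In the first case their restrictions are $\sim_\beta$-related, since $X_f$ is a union of $\sim_\beta$-classes. As $f^*$ maps $FX$ into~$FY$, it also preserves~$\le$. Thus $f^*$ is a morphism.

The equations $\eta^*=\id$, $f^*\cdot\eta=f$ and $(\eta\cdot f)^*=f+Ff$ are immediate. For $g\colon Y\to TZ$, put $h=g^*\cdot f$. Then $X_h=f^{-1}[Y_g]$. Both $g^*\cdot f^*$ and $h^*$ send $(x,y,Q)$ to $h_*(x,y,Q\cap X_h^2)$ if $x\in X_h$, and to $\bot$ otherwise. They also agree on $X$ and on~$\bot$.
\end{proof}

For $t\in TX$ we define the finite set $\pt(t)$ of points \emph{occurring} in~$t$. It is $\{t\}$ for $t\in X$ and empty for $t=\bot$. For $t=(x,y,Q)$ it consists of $x$, $y$ and the entries of the pairs in~$Q$. For any functor $S\colon\BC\to\BC$, a set $Z\subseteq|X|$ \emph{supports} $s\in SX$ if $Sf(s)=Sg(s)$ for all parallel morphisms $f,g$ out of $X$ that agree on~$Z$. Natural transformations preserve supports, and a tuple in $DX$ is supported by its set of entries.

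\begin{lem}\label{L:support}
If $Z$ supports $t\in TX$ and has fewer than $\kappa$ elements, then $\pt(t)\subseteq Z$.
\end{lem}

\begin{proof}
Suppose that $b\in\pt(t)\setminus Z$. By regularity there is $\beta<\kappa$ such that the $\sim_\beta$-class of $b$ misses~$Z$. Let $\chi$ be the characteristic function of this class. Equip $\{0,1\}$ with the universal preorder, and with $0\sim_\gamma1$ iff $\gamma<\beta$. Then $f(p)=(p,0)$ and $g(p)=(p,\chi(p))$ define injective morphisms $X\to X\times\{0,1\}$ that agree on~$Z$. Hence
\[
f[\pt(t)]=\pt(Tf(t))=\pt(Tg(t))=g[\pt(t)].
\]
The right-hand side contains $(b,1)$ and the left-hand side does not, a contradiction.
\end{proof}

Let $NX\subseteq|TX|$ consist of the points of~$X$, the point~$\bot$, and the routes $(x,y,Q)$ in which $y$ can be reached from $x$ by zero or more steps in $Q$ alone.

Given a model $X$ and a finite $k\ge1$, we define a chain of models $X_\beta$ for $\beta<\kappa$. The points of $X_\beta$ are those of $X$ together with fresh points $p_i^{ab},q_i^{ab}$ for $1\le i\le k$ and $a\le b$ in~$X$. The relation $\sim_\gamma$ is that of~$X$, extended by the classes $\{p_i^{ab},q_i^{ab}\}$ if $\gamma\le\beta$, and by singletons otherwise. The preorder of $X$ is discarded, and the new preorder is generated by
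\[
a\le p_1^{ab},\qquad q_i^{ab}\le p_{i+1}^{ab}\quad(i<k),\qquad q_k^{ab}\le b.
\]
The connecting maps are the identity on points. The colimit $c_\beta\colon X_\beta\to X_\infty$ identifies each $p_i^{ab}$ with $q_i^{ab}$ and identifies nothing else. So the inclusion $j\colon X\to X_\infty$ is a morphism.

\begin{lem}\label{L:gaps}
Let $t\in TX\setminus NX$ and $t'\in TX_\beta$ satisfy $Tc_\beta(t')=Tj(t)$. Then at least $2k$ fresh points occur in~$t'$.
\end{lem}

\begin{proof}
Write $t=(x,y,Q)$. Then $t'=(x,y,Q')$, where each pair in $Q'$ either lies in $Q$ or has the form $(p_i^{ab},q_i^{ab})$ or $(q_i^{ab},p_i^{ab})$. Take a repetition-free path from $x$ to $y$ along $Q'$ and the generating inequalities. It must leave~$X$, since $t\notin NX$. It can only do so by a step from some $a$ to some $p_1^{ab}$. The only possible step from $p_i^{ab}$ leads to $q_i^{ab}$ and must belong to~$Q'$. From $q_i^{ab}$ with $i<k$, the path can only continue to $p_{i+1}^{ab}$. As the path ends in~$X$, all $k$ pairs $(p_i^{ab},q_i^{ab})$ belong to~$Q'$.
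\end{proof}

\begin{lem}\label{L:indep}
Let $\sigma\colon D\to T$ be independent and $a\in DX$. Then $a$ has fewer than $\kappa$ distinct entries, and $\sigma_X(a)\in NX$.
\end{lem}

\begin{proof}
\emph{Case} (a). Let $S$ be the free-algebra monad of~$D$. By Lambek's lemma we may write $SX=X+DSX$ and $Sf=f+DSf$. Let $\nu_X\colon DX\to SX$ be $D\eta_X$ followed by the right injection. The $D$-algebras $(TX,\mu_X\cdot\sigma_{TX})$ induce a natural transformation $\varphi\colon S\to T$ with $\varphi\cdot\nu=\sigma$.

Let $c_i\colon Y_i\to Y$ be any $\kappa$-directed colimit and $a'\in DY$. Since $S$ preserves this colimit, $\nu_Y(a')=Sc_i(s)$ for some $i$ and some $s\in SY_i$. Then $s$ is a tuple in $DSY_i$. Its entries are mapped by $Sc_i$ to those of~$a'$, so they lie in the summand~$Y_i$. The set $Z$ of these entries supports~$s$, and $c_i[Z]$ is the set of entries of~$a'$.

Apply this first to $a'=a$, writing $X$ as the colimit of its submodels with fewer than $\kappa$ points. This shows that $a$ has fewer than $\kappa$ entries. Then apply it to $a'=Dj(a)$ and the chain $X_\beta$ with $k=1$. Now $Z$ is exactly the set of entries of~$a$. The element $t'=\varphi(s)$ is supported by $Z$ and satisfies $Tc_\beta(t')=Tj(\sigma_X(a))$. By Lemma~\ref{L:support}, no fresh point occurs in~$t'$. By Lemma~\ref{L:gaps}, $\sigma_X(a)\in NX$.

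\emph{Case} (b). The first claim is trivial. We show that for every model $Y$ and every $s\in SY$, at most $n$ points occur in $\varphi_Y(s)$. The set of those $s$ with this property contains the image of the unit, so it suffices to show that it is closed under each generating operation $\sigma'\colon D'\to S$. Let $b\in D'SY$ have all its entries in this set. Put $b'=D'\varphi_Y(b)$ and $t=\varphi_{TY}(\sigma'_{TY}(b'))\in TTY$. Since $\varphi$ is a monad morphism,
\[
\varphi_Y\bigl(\mu^S_Y(\sigma'_{SY}(b))\bigr)=\mu_Y(t),\qquad\text{where }\mu_Y=(\id_{TY})^*.
\]
By Lemma~\ref{L:support}, $\pt(t)$ consists of entries of~$b'$, so it has at most $n$ elements. If $t$ lies in the summand $TY$ of $TTY$, then $\mu_Y(t)$ is an entry of~$b'$, in which at most $n$ points occur by hypothesis. Otherwise $\pt(\mu_Y(t))\subseteq\pt(t)$. This proves closure.

Now write $\sigma_X(a)=\varphi_X(s)$ with $s\in SX$, and take the chain $X_\beta$ with $k=n$. Since $S$ is $\kappa$-accessible, $Sj(s)=Sc_\beta(s')$ for some $\beta$ and $s'\in SX_\beta$. Then $t'=\varphi(s')$ satisfies $Tc_\beta(t')=Tj(\sigma_X(a))$, and at most $n<2k$ points occur in it. By Lemma~\ref{L:gaps}, $\sigma_X(a)\in NX$.
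\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:nogo}]
We show that $NX$ is closed under every independent operation $\sigma\colon D\to T$. Let $a\in DTX$ have all its entries in~$NX$, and put $t=\sigma_{TX}(a)$. By Lemmas~\ref{L:indep} and~\ref{L:support}, $t\in N(TX)$ and $\pt(t)$ consists of entries of~$a$.

If $t$ lies in the summand $TX$ of $TTX$, then $\mu_X(t)$ is an entry of~$a$, so it lies in~$NX$. Otherwise either $\mu_X(t)=\bot$, or $t=(x,y,Q)$ with $x\in X$ and $\mu_X(t)=(x,y,Q\cap X^2)$. In the last case, a path from $x$ to $y$ along $Q$ stays in the summand $X$ of~$TX$. So again $\mu_X(t)\in NX$.

The set $NX$ contains the image of~$\eta_X$. If $X$ has distinct points $x\le y$, then $NX$ omits the route $(x,y,\emptyset)$. Hence the independent operations do not generate~$T$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:nogo}]
Every operation of $T$ with arity in such a class $\mathcal D$ would be independent by Definition~\ref{D:indep}(a). By Lemma~\ref{L:route} these operations would generate~$T$, contradicting Theorem~\ref{T:nogo}.
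\end{proof}

\end{document}
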